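\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ft}{\mathfrak t}
\newcommand{\CK}{\mathcal K}
\newcommand{\CS}{\mathcal S}
\newcommand{\tM}{\widetilde M}
\newcommand{\tU}{\widetilde U}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\title{Cutting the real cactus flower space along its walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilin, Kamnitzer, Li, Przytycki and Rybnikov showed that the real loci of the cactus flower space $\overline F_n$ and the flower space $\overline\ft_n$ are aspherical, and identified their equivariant fundamental groups with the virtual cactus group and the virtual symmetric group. We give a short proof which treats the two spaces together and uses neither cell models for them nor nonpositive curvature.

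Removing the walls along which marked points collide leaves a cone. We put the walls back one at a time, in an order for which each wall is, up to homotopy, a disjoint union of spaces of the same kind with fewer points. Forgetting points shows that the walls are $\pi_1$-injective, so Whitehead's gluing theorem gives asphericity. The same induction gives the presentations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Compactified spaces of points on a line}
The Deligne-Mumford space $\overline M_{n+1}$ compactifies the space of $n$ distinct points on a line modulo affine transformations. By the work of Davis-Januszkiewicz-Scott \cite{DJS1,DJS2}, its real locus is a nonpositively curved cube complex, whose fundamental group is described by the cactus group.

Ilin-Kamnitzer-Li-Przytycki-Rybnikov \cite{IKLPR} developed a parallel theory for points modulo translations only. Here there are two compactifications. In the flower space $\overline\ft_n$, points may coincide or be infinitely far apart. The cactus flower space $\overline F_n$ records in addition the relative rates at which points collide, and discarding this information gives a map $\gamma:\overline F_n\to\overline\ft_n$. We recall the definitions in Section~\ref{se:spaces}.

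\subsection{Real loci and virtual groups}
For $1\le i<j\le n$, let $w_{ij}\in S_n$ be the reversal of the interval $[i,j]$. The \textbf{cactus group} $C_n$ has one generator $s_{ij}$ for each such interval, and the relations
\begin{equation}\label{eq:cactus}
\begin{gathered}
s_{ij}^2=1,\qquad s_{ij}s_{kl}=s_{kl}s_{ij}\ \text{ if }[i,j]\cap[k,l]=\emptyset,\\
s_{ij}s_{kl}=s_{w_{ij}(l)\,w_{ij}(k)}\,s_{ij}\ \text{ if }[k,l]\subset[i,j].
\end{gathered}
\end{equation}
The \textbf{virtual cactus group} $vC_n$ is obtained from $C_n*S_n$ by imposing
\begin{equation}\label{eq:virtual}
ws_{ij}w^{-1}=s_{w(i)\,w(j)}\quad\text{whenever $w\in S_n$ restricts to a translation on $[i,j]$.}
\end{equation}
The \textbf{virtual symmetric group} $vS_n$ is obtained from $S_n*S_n$ by imposing \eqref{eq:virtual} for $j=i+1$. In this case $s_{i\,i+1}$ stands for the Coxeter generator $\sigma_i$ of the first factor, and $w$ lies in the second factor. The homomorphism $C_n\to S_n$, $s_{ij}\mapsto w_{ij}$, between the first factors induces a homomorphism $vC_n\to vS_n$.

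We give a new proof of the following result, which is \cite[Theorem 1.1]{IKLPR} together with the compatibility established in \cite[\S11]{IKLPR} (see Theorems \ref{th:aspherical} and \ref{th:equivariant} below).

\begin{thm}\label{th:main}
The spaces $\overline F_n(\R)$ and $\overline\ft_n(\R)$ are aspherical, and
$$\pi_1^{S_n}(\overline F_n(\R))\cong vC_n,\qquad \pi_1^{S_n}(\overline\ft_n(\R))\cong vS_n.$$
Under these isomorphisms, $\gamma$ induces the above homomorphism $vC_n\to vS_n$.
\end{thm}

\subsection{Earlier proofs}
The proof in \cite[\S\S8--11 and Appendix]{IKLPR} uses a separate model for each space. For $\overline F_n(\R)$, one builds a cube complex out of planar forests, assembles a homeomorphism onto $\overline F_n(\R)$ from charts indexed by binary trees, and verifies Gromov's link condition. For $\overline\ft_n(\R)$, one constructs a homeomorphism with a quotient of the permutahedron, and invokes the theorem of Bartholdi-Enriquez-Etingof-Rains \cite{BEER} that this quotient is nonpositively curved. The $2$-skeleta are then compared with presentations found by the Reidemeister-Schreier method. Jiang-Li (see \cite{J}) later extended the second model to all real matroid Schubert varieties, using zonotopes, and computed their fundamental groups.

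\subsection{Cutting along walls}
In either space, call the locus where a set $B$ of points collides a wall. Our proof rests on three observations.
\begin{enumerate}
\item The complement of all the walls is a cone, so it is contractible.
\item Put the walls back one at a time, each set before its subsets. When the wall of $B$ is put back, each of its components is the product of a convex set with a complement of walls in a smaller space, in which $B$ is replaced by a single point.
\item The projection of the wall to this smaller space extends to the whole space, by forgetting all but one of the points of $B$. So the wall is $\pi_1$-injective, by induction.
\end{enumerate}
Each step therefore preserves asphericity, by a classical theorem of Whitehead. It adds one generator for each component of the wall, and one relation for each generator of the fundamental group of that component.

From \cite{IKLPR} we take only the definitions of the spaces and the groups. The cell models and their curvature are of independent interest, and we do not recover them. Nor do we treat the results of \cite{IKLPR} on deformations and the affine cactus group.

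\subsection{Related work}
Proving asphericity by cutting along $\pi_1$-injective hypersurfaces is the method of Haken hierarchies; see Foozwell-Rubinstein \cite{FR} for manifolds of any dimension. Induction by forgetting points goes back to Fadell-Neuwirth \cite{FN}, and our coordinates near a wall are of the kind used by Fulton-MacPherson \cite{FM} and De Concini-Procesi \cite{dCP}.

Closer to our setting, Dhanauta \cite{D} showed that the hyperplanes in the cube complex of \cite{IKLPR} are embedded and are indexed by the same sets $B$ as our walls. His work takes the cube complex and its curvature as its starting point. Bardakov-Wu \cite{BW} used doubling of strands to write the pure virtual braid group on four strands as an HNN extension, and the relations in Section \ref{se:relations} come from a similar operation. The presentations in Theorem \ref{th:pure} are those of \cite{BEER} and \cite[\S10]{IKLPR}. What we believe to be new is the combination of (2) and (3), which takes the place of both the models and the curvature arguments.

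\section{Some topology}

An \textbf{aspherical} space is a path-connected space with $\pi_k=0$ for all $k\ge2$. A map is \textbf{$\pi_1$-injective} if it induces an injection of fundamental groups for every choice of basepoint. The following theorem goes back to Whitehead \cite{W}; see \cite[Theorem 1B.11]{Hat}.

\begin{thm}\label{th:whitehead}
Let $Y_1\leftarrow Y_0\to Y_2$ be $\pi_1$-injective maps of CW complexes all of whose components are aspherical. If the double mapping cylinder $Y$ is connected, then it is aspherical and the inclusions $Y_1,Y_2\to Y$ are $\pi_1$-injective.
\end{thm}

Call a closed subset $Z\subset X$ a \textbf{hypersurface} if it has an open neighbourhood identified with the open unit disc bundle of a Euclidean line bundle over $Z$, with $Z$ as the zero section. A \textbf{normal segment} is a closed interval in a fibre of this neighbourhood, centred at zero. We allow the line bundle to be non-trivial.

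\begin{lem}\label{le:glue}
Let $Z\subset X$ be a hypersurface which is a disjoint union of aspherical open subsets $Z_\alpha\subset Z$. Assume that $Z\to X$ is $\pi_1$-injective and that $X'=X\setminus Z$ is aspherical.
\begin{enumerate}
\item $X$ is aspherical and $X'\to X$ is $\pi_1$-injective.
\item Choose a basepoint in each $Z_\alpha$ and loops generating $\pi_1(Z_\alpha)$. Then $\pi_1(X)$ is obtained from $\pi_1(X')$ by adding a generator for each $\alpha$ and a relation for each chosen loop. The generator is a normal segment at the basepoint of $Z_\alpha$, with its ends joined in $X'$ to the basepoint of $X'$. The relation is the boundary of the square swept out as this segment is carried around the loop, through normal segments, back onto itself.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be the given neighbourhood and let $\widetilde Z\to Z$ be the double cover associated with the line bundle. The open sets $X'$ and $N$ cover $X$, and we have $N\simeq Z$ and $X'\cap N\simeq\widetilde Z$. So $X$ is weakly equivalent to the double mapping cylinder of $X'\leftarrow\widetilde Z\to Z$, in which we may replace the spaces by CW approximations \cite[\S4.K]{Hat}.

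Each component of $\widetilde Z$ covers some $Z_\alpha$. Hence it is aspherical, and its fundamental group injects into $\pi_1(Z_\alpha)$, and so into $\pi_1(X)$. The last homomorphism factors through $\pi_1(X')$, so $\widetilde Z\to X'$ is $\pi_1$-injective too. Theorem \ref{th:whitehead} now gives (1).

For (2), use a CW approximation of $Z_\alpha$ whose $1$-skeleton is the wedge of the chosen loops. The mapping cylinder of the double cover is an interval bundle, attached to $X'$ along its boundary. It adds one $(k+1)$-cell for each $k$-cell of the base. The new $1$-cells are the segments and the new $2$-cells are the squares.
\end{proof}

We will also use \textbf{extension by continuity}. Let $Y,Y'$ be metrizable and let $Y_0\subset Y$ be dense. If a map $Y_0\to Y'$ takes every sequence which converges in $Y$ to a convergent sequence, then it extends uniquely to a continuous map $Y\to Y'$.

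\section{The flower and cactus flower spaces}\label{se:spaces}

Let $I$ be a non-empty finite set of labels; the subscript $n$ refers to $I=\{1,\dots,n\}$. Put $\ft_I=\C^I/\C$ and let $F_I\subset\ft_I$ be the locus where the entries are distinct. A \textbf{configuration} is a point $z\in F_I(\R)$. For distinct labels we write
$$\delta_{ij}=z_i-z_j,\qquad \mu_{ijk}=\frac{z_i-z_k}{z_i-z_j}.$$
The six ratios $\mu$ attached to a three-element set differ by M\"obius transformations.

\subsection{The flower space}
The \textbf{flower space} $\overline\ft_I$ consists of the collections of $\delta_{ij}\in\PP^1$ which satisfy the multihomogeneous forms of the equations $\delta_{ij}+\delta_{ji}=0$ and $\delta_{ij}+\delta_{jk}=\delta_{ik}$. The second equation says that either its three terms are finite and it holds as usual, or at least two of them are infinite.

Thus a real point amounts to a partition of $I$ into \textbf{petals}, together with positions $z\in\R^T/\R$ on each petal $T$. We have $\delta_{ij}=z_i-z_j$ within a petal and $\delta_{ij}=\infty$ between petals. The point whose petals are all singletons is denoted $\infty$.

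\subsection{The cactus flower space}
For $|T|\ge2$, let $\overline M_{T+1}$ be the space of stable genus $0$ curves marked by $T$ and one further point. The ratios $\mu_{ijk}$ extend to morphisms $\overline M_{T+1}\to\PP^1$, which together give a closed embedding into a product of projective lines \cite[Theorem A.2]{AFV}. Contracting a curve onto the component of the further point gives a birational morphism $\overline M_{T+1}\to\PP(\ft_T)$. Let $\tM_{T+1}\subset\ft_T\times\overline M_{T+1}$ be the total space of the pullback of the tautological line bundle. It is smooth and irreducible, and $F_T$ is open in it. For $|T|=1$, let $\tM_{T+1}$ be a point.

For a partition $\CS$ of $I$, let $U_\CS\subset\overline\ft_I$ be the open set where $\delta_{ij}\ne\infty$ within parts and $\delta_{ij}\ne0$ between parts. The \textbf{cactus flower space} $\gamma:\overline F_I\to\overline\ft_I$ is defined in \cite[\S6.1]{IKLPR} by gluing, over $\overline\ft_I$, the charts
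$$\gamma^{-1}(U_\CS)=\tU_\CS:=U_\CS\times_{\prod_{T\in\CS}\ft_T}\prod_{T\in\CS}\tM_{T+1}.$$
A real point $x$ lies in the chart whose parts are the petals of $\gamma(x)$. The coordinates on this chart are all the $\delta_{ij}$, and the $\mu_{ijk}$ for $i,j,k$ on a common petal of $x$.

Each $\mu_{ijk}$ is a continuous $\R\PP^1$-valued function on the open set where $i,j,k$ share a petal. Indeed, in any chart it is either a coordinate, or the ratio of $\delta_{ik}$ and $\delta_{ij}$, which then do not both vanish.

\subsection{Limits of configurations}
From now on, $X_I$ denotes either $\overline\ft_I(\R)$ (the \textbf{flower case}) or $\overline F_I(\R)$ (the \textbf{cactus case}). It is Hausdorff, since two points with the same $\delta$ lie in a common chart. It is also locally compact and second countable, hence metrizable.

\begin{lem}\label{le:limits}
Configurations are dense in $X_I$. A sequence of configurations converges in $X_I$ if and only if every $\delta_{ij}$ converges in $\R\PP^1$ and, in the cactus case, $\mu_{ijk}$ converges in $\R\PP^1$ for every triple whose mutual distances stay bounded.
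\end{lem}

\begin{proof}
The set $F_T(\R)$ is dense in $\R^T/\R$ and in $\tM_{T+1}(\R)$, since a proper subvariety of a smooth irreducible variety is nowhere dense in the real locus. To approximate a point of $X_I$, approximate it on each petal and translate the petals far apart. The convergence criterion is read off in the chart whose parts are the petals of $\lim\delta$, using that $\delta,\mu$ give a closed embedding of each $\tM_{T+1}$.
\end{proof}

In particular, for non-empty $J\subset I$, restriction of configurations extends by continuity to a \textbf{forgetful map} $p:X_I\to X_J$.

\section{Walls and asphericity}

\subsection{Clusters}
Call $B\subset I$ \textbf{admissible} if $|B|=2$ in the flower case, and if $|B|\ge2$ in the cactus case. An admissible set $B$ is a \textbf{cluster} of $x\in X_I$ if $\delta_{ij}=0$ for all distinct $i,j\in B$ and, in the cactus case, also $\mu_{ikj}=0$ for all $k\notin B$ on the petal containing $B$. The \textbf{wall} $D_B$ is the set of points having $B$ as a cluster. It is closed, since the failure of these conditions is open.

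In the cactus case, take any sequence of configurations $z\to x$. Then $B$ is a cluster of $x$ exactly when
\begin{equation}\label{eq:cluster}
z_i-z_j\to0\quad\text{and}\quad\frac{z_i-z_j}{z_i-z_k}\to0\qquad\text{for all } i,j\in B,\ k\notin B.
\end{equation}
So in this case two clusters $B,B'$ of $x$ are nested or disjoint. Otherwise we could take $i\in B\cap B'$, $j\in B\setminus B'$ and $k\in B'\setminus B$, and both the ratio in \eqref{eq:cluster} and its inverse would tend to $0$.

Let $X_I^\circ$ be the complement of all the walls.

\begin{lem}\label{le:cone}
$X_I^\circ$ is the locus where no $\delta_{ij}$ vanishes, and it is contractible.
\end{lem}

\begin{proof}
A point with a cluster has some $\delta_{ij}=0$. Conversely, if $\delta_{ij}=0$, then there is a cluster: $\{i,j\}$ in the flower case, and the set of all labels at distance $0$ from $i$ in the cactus case. So in both cases $X_I^\circ=U_\CS(\R)=\tU_\CS(\R)$, where $\CS$ is the partition into singletons. In the coordinates $1/\delta_{ij}\in\R$, this set is stable under multiplication by scalars. Thus it contracts to the origin, which is the point $\infty$.
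\end{proof}

\subsection{A neighbourhood of a wall}\label{se:nbhd}
Fix an admissible set $B$ and distinct $b,c\in B$. Put $J=(I\setminus B)\cup\{b\}$, let $p:X_I\to X_J$ be the forgetful map, and let
$$M=\{u\in\R^B: u_b=0,\ u_c=1,\text{ and the $u_i$ are distinct}\}.$$
The components of $M$ are convex, and correspond to the orderings of $B$ in which $b$ precedes $c$. In this subsection, $h,i,j$ denote labels in $B$ and $k,l$ denote labels outside $B$.

To a configuration $z$ on $I$ we attach
\begin{equation}\label{eq:coords}
u_i=\frac{z_i-z_b}{z_c-z_b},\qquad y=p(z),\qquad \xi_0=z_c-z_b,\qquad \xi_k=\frac{z_c-z_b}{z_k-z_b}.
\end{equation}
Here $u$ is the shape of $B$, while $\xi_0$ and $\xi_k$ measure its size, absolutely and as seen from $k$. We recover $z$ by
\begin{equation}\label{eq:insert}
z_i=y_b+\xi_0u_i,\qquad z_k=y_k.
\end{equation}
Let $O\subset X_I$ be the open set where $B$ lies in one petal.

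In the flower case, we put $\xi=\xi_0$ and do not use the $\xi_k$. Let $L=X_J\times\R$ be the trivial line bundle, and put $N=O$ and $N'=M\times L$.

In the cactus case, we put $\xi=(\xi_0,(\xi_k)_k)$. This vector lies on the line
$$L_y=\R\cdot\Big(1,\Big(\frac1{y_k-y_b}\Big)_k\Big)\subset\R\times\R^{I\setminus B}.$$
Suppose that the configurations $y$ converge in $X_J$. The entries of the spanning vector with $k$ off the limiting petal of $b$ tend to $0$, while the first entry is $1$. The ratio of any two of the other entries converges in $\R\PP^1$, by Lemma \ref{le:limits}. Dividing by an entry of largest order, we see that the lines $L_y$ converge. So they extend by continuity to a line bundle $L$ over $X_J$.

The functions $u_i,\xi_0,\xi_k$ extend to continuous maps $O\to\R\PP^1$, with $\xi_k=0$ when $k$ is off the petal of $B$. Let $N\subset O$ and $N'\subset M\times L$ be the open subsets defined by
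\begin{equation}\label{eq:small}
u\in M,\qquad |\xi_k|<1/\max_i|u_i|\quad\text{for all }k.
\end{equation}

\begin{prop}\label{pr:nbhd}
The map $\Phi=(u,p,\xi)$ is a homeomorphism $N\to N'$, which takes $N\cap D_B$ onto the zero section $M\times X_J$. A point of $D_B$ lies in $N$ if and only if none of its clusters is a proper subset of $B$.
\end{prop}

\begin{proof}
In the flower case, $M$ is a point and the inverse of $\Phi$ is given by $\delta_{cb}=\xi_0$ and $\delta_{ck}=\xi_0+\delta_{bk}$. All the assertions follow.

Consider the cactus case. By density, $\Phi$ maps $N$ into $N'$. The triples $(u,y,\xi)$ in which $y$ is a configuration and $\xi\ne0$ are dense in $N'$. For such a triple, \eqref{eq:insert} gives
\begin{equation}\label{eq:diffs}
z_i-z_j=(u_i-u_j)\xi_0,\qquad z_k-z_i=(1-u_i\xi_k)(y_k-y_b),
\end{equation}
so $z$ is a configuration, by \eqref{eq:small}. Moreover,
\begin{equation}\label{eq:ratios}
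\begin{gathered}
\frac{z_i-z_j}{z_i-z_h}=\frac{u_i-u_j}{u_i-u_h},\qquad
\frac{z_i-z_j}{z_i-z_k}=\frac{(u_j-u_i)\xi_k}{1-u_i\xi_k},\\
\frac{z_i-z_l}{z_i-z_k}=\frac{1-u_i\xi_l}{1-u_i\xi_k}\cdot\frac{y_b-y_l}{y_b-y_k}.
\end{gathered}
\end{equation}
These formulas cover all pairs and triples of labels which meet $B$; on the others, $z$ agrees with $y$. If $(u,y,\xi)$ converges in $N'$, then each $1-u_i\xi_k$ has a finite non-zero limit, so $z$ converges by Lemma \ref{le:limits}. Thus \eqref{eq:insert} extends to a continuous map $\Psi:N'\to O$. The composite $(u,p,\xi)\circ\Psi$ is the identity on a dense set, hence everywhere, and so $\Psi(N')\subset N$. Likewise $\Psi\Phi$ is the identity of $N$.

Comparing \eqref{eq:cluster} with \eqref{eq:coords}, \eqref{eq:diffs} and \eqref{eq:ratios}, we see that $\xi$ vanishes on $D_B$, and that a point of $N$ with $\xi=0$ lies in $D_B$. By the first formula of \eqref{eq:ratios}, no point of $N$ has a cluster properly contained in $B$.

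Finally, let $x\in D_B\setminus N$, so that $u(x)\notin M$. Take configurations $z\to x$. After passing to a subsequence, $z|_B$ rescaled to diameter $1$ converges to a non-constant $v\in\R^B/\R$. Since $u(x)\notin M$, some level set of $v$ has at least two elements. This level set is a proper subset of $B$ satisfying \eqref{eq:cluster}.
\end{proof}

\subsection{Putting the walls back}
A \textbf{cut} is a family $\CK$ of admissible subsets of $I$ which contains all admissible subsets of its members. We put
$$X_I(\CK)=X_I\setminus\bigcup_{B\in\CK}D_B.$$
The empty cut gives $X_I$, and the cut of all admissible sets gives $X_I^\circ$.

\begin{cor}\label{cor:wall}
Let $\CK$ and $\CK^+=\CK\sqcup\{B\}$ be cuts. Then $Z=X_I(\CK)\setminus X_I(\CK^+)$ is a hypersurface in $X_I(\CK)$, and there is a cut $\CK'$ on $J$ such that $(u,p)$ is a homeomorphism
$$Z\cong M\times X_J(\CK').$$
\end{cor}

\begin{proof}
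We have $Z=D_B\cap X_I(\CK)$. All proper admissible subsets of $B$ belong to $\CK$, so $Z\subset N\cap D_B\cong M\times X_J$. Let $x\in N\cap D_B$. We must decide when $x$ has a cluster in $\CK$.

In the flower case, $b$ and $c$ have the same position, and we take $\CK'$ to be the image of $\CK$ under the map $I\to J$ sending $c$ to $b$.

In the cactus case, no member of $\CK$ contains $B$, and every cluster of $x$ either contains $B$ or is disjoint from it. By \eqref{eq:cluster} and \eqref{eq:diffs}, a set disjoint from $B$ is a cluster of $x$ if and only if it is a cluster of $p(x)$. So we take $\CK'=\{B'\in\CK:B'\cap B=\emptyset\}$.

In both cases $Z$ is open in $M\times X_J$. Hence $\Phi$ identifies an open neighbourhood of $Z$ in $X_I(\CK)$ with an open neighbourhood of the zero section in a line bundle over $Z$. As $Z$ is metrizable, the latter contains an open disc bundle.
\end{proof}

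\begin{thm}\label{th:aspherical}
For every cut $\CK$, the space $X_I(\CK)$ is aspherical and the inclusion $X_I(\CK)\to X_I$ is $\pi_1$-injective. In particular, $\overline F_n(\R)$ and $\overline\ft_n(\R)$ are aspherical.
\end{thm}

\begin{proof}
We use induction on $|I|$. For $|I|=1$, the space is a point.

Starting from the family of all admissible sets, delete first the sets outside $\CK$ and then those in $\CK$, each time in order of decreasing size. Every family along the way is a cut. So we obtain an increasing chain of spaces from $X_I^\circ$, through $X_I(\CK)$, to $X_I$, in which each step adds a hypersurface $Z$ as in Corollary \ref{cor:wall}.

Each component of $Z$ is the product of a convex set with $X_J(\CK')$, where $|J|<|I|$. By induction it is aspherical, and $p|_Z:Z\to X_J$ is $\pi_1$-injective. But $p$ is defined on all of $X_I$. So the inclusion of $Z$ into any subspace of $X_I$ containing it is $\pi_1$-injective.

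The first space of the chain is contractible by Lemma \ref{le:cone}. Applying Lemma \ref{le:glue}(1) at each step, we find that all the spaces in the chain are aspherical and all the inclusions are $\pi_1$-injective.
\end{proof}

\section{Fundamental groups}

We use the basepoint $\infty$ and compose paths from left to right. Since $X_I^\circ$ is contractible, any path in $X_I(\CK)$ with ends in $X_I^\circ$ has a well-defined class in $\pi_1(X_I(\CK))$. This class respects concatenation, and does not change under homotopies which keep the ends in $X_I^\circ$.

\subsection{Generators}
A \textbf{word} is a sequence of distinct labels. It is admissible if its underlying set is. We write $A^r$ for the word $A$ read backwards, and denote concatenation by juxtaposition.

Let $A$ be an admissible word with underlying set $B$. Choose $b\in B$, a point $y\in X_J^\circ$, and $u\in\R^B$ strictly increasing along $A$ with $u_b=0$. An \textbf{$A$-crossing} is the path which places the points of $B$ at
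$$z_i=y_b+tu_i$$
on the petal of $b$, as $t$ decreases from a small $\eps>0$ to $-\eps$. This is a segment in a fibre of the line bundle of Proposition \ref{pr:nbhd}, which gives its meaning at $t=0$. It meets only the wall $D_B$, and only at $t=0$. So it has a class $g_A\in\pi_1(X_I(\CK))$ whenever $B\notin\CK$.

This class does not depend on the choices. Indeed, for fixed $b$ the pairs $(u,y)$ form a path-connected set, so we may take $y=\infty$. Then $B$ is a whole petal, on which only $u$ modulo translation matters, so $b$ plays no role. We may now also let $t$ run from $+\infty$ to $-\infty$. This gives a loop $\ell_A(t)=tu$ based at $\infty$ and representing $g_A$. Replacing $u$ by $-u$ shows that
\begin{equation}\label{eq:R0}
g_Ag_{A^r}=1.
\end{equation}

\subsection{Relations}\label{se:relations}

\begin{thm}\label{th:pure}
The group $\pi_1(X_I)$ is presented by the generators $g_A$, for admissible words $A$, the relations \eqref{eq:R0}, and the relations
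\begin{align}
g_Ag_C&=g_Cg_A&&\text{for disjoint $A,C$},\label{eq:R1}\\
g_A\,g_{PA^rQ}&=g_{PAQ}\,g_{A^r}&&\text{in the cactus case},\label{eq:R2}\\
g_{ij}g_{ik}g_{jk}&=g_{jk}g_{ik}g_{ij}&&\text{in the flower case}.\label{eq:R3}
\end{align}
Here $PAQ$ is any word properly containing the admissible word $A$ as a consecutive subword, and $i,j,k$ are any distinct labels.
\end{thm}

\begin{proof}
We first compute the squares appearing in Lemma \ref{le:glue}(2). Keep the notation of Section \ref{se:nbhd}. Let $u\in M$, and let $A$ be the ordering of $B$ along which $u$ increases. Let $C$ be an admissible word in $J$, and consider the loop $y=\ell_C(s)=sv$ in $X_J$, where $v$ increases along $C$.

Put $f(s)=\max(-1,\min(1,s))$ if we are in the cactus case and $b$ occurs in $C$, and put $f(s)=1$ otherwise. Then $\xi_0=f(s)$ determines a continuous nowhere zero section $\eta(s)$ of $L$ along $\ell_C$, for $s\in[-\infty,+\infty]$. Indeed, this is clear when $f=1$, as there are no other non-zero entries. In the remaining case the other non-zero entries are $f(s)/(s(v_k-v_b))$, for $k\ne b$ in $C$, and these have finite non-zero limits at $s=0$.

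For small $\eps$, the points $\Phi^{-1}(u,\ell_C(s),t\eta(s))$ with $|t|\le\eps$ form a square, in which the points of $B$ are placed at
$$z_i=y_b+tf(s)u_i.$$
Orient its sides by decreasing $s$ and $t$, and let $\lambda_\pm$ be the classes of the sides $t=\pm\eps$. The side $s=+\infty$ is an $A$-crossing. The side $s=-\infty$ is an $A$-crossing if $f=1$, and an $A^r$-crossing otherwise. Accordingly, the boundary of the square gives
$$g_A\lambda_-=\lambda_+g_A\qquad\text{or}\qquad g_A\lambda_-=\lambda_+g_{A^r}.$$
There are three cases.
\begin{enumerate}
\item The label $b$ does not occur in $C$. Then $A$ and $C$ are on different petals, so $\lambda_\pm=g_C$ and we get \eqref{eq:R1}.
\item We are in the cactus case and $C=PbQ$. For $|s|\ge1$, the sides $t=\pm\eps$ stay in $X_I^\circ$. For $|s|\le1$, they are the paths $sv^\pm$, where $v^\pm$ is $v$ with the entry $v_b$ replaced by the entries $v_b\pm\eps u_i$. So $\lambda_+=g_{PAQ}$ and $\lambda_-=g_{PA^rQ}$, and we get \eqref{eq:R2}.
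\item We are in the flower case, so $A=bc$, and $C=bk$. (We will not need $C=kb$, which gives the inverse loop.) We may take $z_b=0$, $z_c=t$, $z_k=s$. As $s$ decreases, $k$ passes first $c$ and then $b$ if $t>0$, and passes them in the other order if $t<0$. So $\lambda_+=g_{ck}g_{bk}$ and $\lambda_-=g_{bk}g_{ck}$, and we get \eqref{eq:R3}.
\end{enumerate}
Every instance of \eqref{eq:R1}--\eqref{eq:R3} arises in this way, so all the listed relations hold in $\pi_1(X_I)$.

It now suffices to prove the following claim. For every cut $\CK$, the group $\pi_1(X_I(\CK))$ is presented by the $g_A$ whose underlying sets are not in $\CK$, subject to some of the listed relations.

We use induction on $|I|$, and then induction along the chain in the proof of Theorem \ref{th:aspherical}. The claim holds for $X_I^\circ$. Consider a step from $X_I(\CK^+)$ to $X_I(\CK)$, which adds $Z\cong M\times X_J(\CK')$. In each component of $Z$ take a basepoint $(u,\infty)$. By the claim for $J$, the fundamental group of this component is generated by loops $\ell_C$. By Lemma \ref{le:glue}(2), the step adds a generator $g_A$ for each ordering $A$ of $B$ in which $b$ precedes $c$, and adds the relations given by the above squares. For small $\eps$ the sides $t=\pm\eps$ lie in $X_I(\CK^+)$, and our computation of $\lambda_\pm$ is valid in that space. So the new relations are on the list. Adjoining the generators $g_{A^r}$ by means of \eqref{eq:R0} completes the step.
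\end{proof}

\begin{eg}
Take $n=3$. In the flower case, the first two walls are put back as open intervals, and the third as a circle. We get three generators and one relation \eqref{eq:R3}.

In the cactus case, the wall of $\{1,2,3\}$ is put back as three open intervals, which gives the free group on $g_{123},g_{132},g_{312}$. Each of the other three walls is a circle whose neighbourhood is a M\"obius band. For instance, the wall of $\{1,2\}$ adds the generator $g_{12}$ and the relation $g_{12}g_{213}=g_{123}g_{12}^{-1}$.
\end{eg}

\subsection{Equivariant fundamental groups}
The group $S_n$ acts on $X_n$ by relabelling. An element of the \textbf{equivariant fundamental group} $\pi_1^{S_n}(X_n)$ is a permutation $w$ together with a homotopy class $q$ of paths from the basepoint to its image under $w$, and the product is $(w,q)(w',q')=(ww',q*w(q'))$. Our basepoint is fixed by $S_n$, so
$$\pi_1^{S_n}(X_n)=\pi_1(X_n)\rtimes S_n,\qquad wg_Aw^{-1}=g_{w(A)}.$$

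\begin{thm}\label{th:equivariant}
We have $\pi_1^{S_n}(X_n)\cong vC_n$ in the cactus case and $\pi_1^{S_n}(X_n)\cong vS_n$ in the flower case. The map $\gamma$ induces the homomorphism $vC_n\to vS_n$ of the introduction.
\end{thm}

\begin{proof}
Let $w_A\in S_n$ reverse the word $A$ and fix the other labels. We change generators from $g_A$ to $s_A=g_Aw_A$. The relations $wg_Aw^{-1}=g_{w(A)}$ become
\begin{equation}\label{eq:conj}
ws_Aw^{-1}=s_{w(A)}.
\end{equation}
For $E=PAQ$, let $A^*=w_E(A^r)$ be the subword of $E$ in the position mirror to that of $A$, so that $w_Ew_{A^*}=w_Aw_E$. Using only \eqref{eq:conj} to move permutations to the right, we find
\begin{align*}
s_A^2&=g_Ag_{A^r},& s_As_C&=g_Ag_C\,w_Aw_C,\\
s_As_E&=g_Ag_{PA^rQ}\,w_Aw_E,& s_Es_{A^*}&=g_{PAQ}g_{A^r}\,w_Aw_E,\\
s_{(i,j)}s_{(j,k)}s_{(i,j)}&=g_{ij}g_{ik}g_{jk}\,w_{(i,k)},& s_{(j,k)}s_{(i,j)}s_{(j,k)}&=g_{jk}g_{ik}g_{ij}\,w_{(i,k)},
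\end{align*}
where $A,C$ are disjoint, and two-letter words are put in parentheses to distinguish them from intervals. So \eqref{eq:R0}--\eqref{eq:R3} become, respectively,
\begin{equation}\label{eq:srels}
\begin{gathered}
s_A^2=1,\qquad s_As_C=s_Cs_A,\qquad s_Es_{A^*}=s_As_E,\\
s_{(i,j)}s_{(j,k)}s_{(i,j)}=s_{(j,k)}s_{(i,j)}s_{(j,k)}.
\end{gathered}
\end{equation}

Call the admissible words $(i,i+1,\dots,j)$ standard, and write $s_{ij}$ for their generators. Every admissible word has the form $A=w(i,\dots,j)$. A permutation carries $(i,\dots,j)$ to a standard word exactly when it is a translation on $[i,j]$. Hence the generators $s_A$ and the relations \eqref{eq:conj} can be replaced by the generators $s_{ij}$ and the relations \eqref{eq:virtual}: the latter say precisely that $s_A:=ws_{ij}w^{-1}$ depends only on $A$.

Each relation in \eqref{eq:srels} is conjugate under $S_n$ to one in which all the words are standard. In the cactus case, the relations with standard words are \eqref{eq:cactus}. In the flower case, they are the Coxeter relations for $\sigma_i=s_{i\,i+1}$. This gives the two isomorphisms.

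The map $\gamma$ is equivariant and preserves $\infty$, so $\gamma_*$ is the identity on $S_n$. Let $A=(i,\dots,j)$, with underlying set $B$, and let $u$ increase along $A$. The points of $\overline\ft_n(\R)$ whose only non-singleton petal is $B$ form the vector space $\R^B/\R$. So $\gamma_*(g_A)$ is the class of any path from $u$ to $-u$ in this vector space.

Write $w_{ij}=\tau_{k_1}\cdots\tau_{k_m}$, where $\tau_k$ is the transposition of $k,k+1$ and $i\le k_l<j$. Put $\rho_l=\tau_{k_1}\cdots\tau_{k_l}$. Choose a path which exchanges neighbouring points one pair at a time, so that their order after $l$ exchanges is $\rho_l(A)$. The $l$th exchange is a crossing with class
$$\rho_{l-1}\,g_{(k_l,k_l+1)}\,\rho_{l-1}^{-1}=\rho_{l-1}\,\sigma_{k_l}\,\rho_l^{-1}.$$
The product of these classes telescopes to $\sigma_{k_1}\cdots\sigma_{k_m}w_{ij}^{-1}$. Therefore $\gamma_*(s_{ij})=\sigma_{k_1}\cdots\sigma_{k_m}$, which is the copy of $w_{ij}$ in the first factor of $S_n*S_n$.
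\end{proof}

Theorems \ref{th:aspherical} and \ref{th:equivariant} together prove Theorem \ref{th:main}.

\end{document}
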